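# Exact demixing limits for binary mixtures of parallel hard cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium free energy of the continuum binary mixture of parallel hard cubes is derived rigorously in two limits, in every dimension $d\ge2$. Near close packing, for every irrational side ratio $r>1$, it is that of two separate pure crystals: the entropy of mixing vanishes and the species segregate. This fails for integer $r$. For $r\to\infty$ the one-component system of large cubes coexists with a close-packed crystal. At fixed relative packing fraction $x$ of the large cubes, demixing then sets in at total packing fraction $\eta\simeq(2-1/d)\ln r/[(1-x)r^{d-1}]$. Thus the threshold $r\approx10$ of fundamental measure theory does not limit equilibrium demixing, and squares are no exception.

---

A mixture of hard particles can separate only for entropic reasons. At high pressure the outcome is usually settled by which arrangement packs best. Parallel cubes remove this bias, because they can fill space whether or not they are mixed [1]. They are therefore a particularly clean test of entropic demixing. Exact results are scarce: they include a lattice mixture that maps onto the Ising model [2] and a hierarchical model of cubes with infinitely many sizes [3].

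For the continuum binary mixture, Cuesta [4] found in fundamental measure theory (FMT) that the uniform fluid has a spinodal when the side ratio $r$ exceeds $5+\sqrt{24}$. At that ratio the spinodal first appears at close packing, and in two dimensions there is none. Later FMT work showed that freezing preempts this instability [5,6], that the large cubes collapse as $r\to\infty$ [5], and that columnar phases of squares can demix [7]. Buhot and Krauth observed separation in simulations of very unequal cubes and squares [8]. Buhot estimated its onset by a heuristic percolation criterion [9]. All these results rest on uncontrolled approximations or on simulation.

In this letter I obtain the free energy of the model itself, with errors proved to vanish, near close packing and at large $r$. The results are Eqs. (10) and (18). The first shows complete demixing at ratios arbitrarily close to 1. The second gives the binodal and corrects the leading coefficient of Buhot's estimate.

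Take sides $\sigma_1=1$ and $\sigma_2=1/r$, and set $k_BT$ and the thermal wavelengths to 1. The densities are $\rho_\mu$, with $\rho=\rho_1+\rho_2$, $\eta_\mu=\rho_\mu\sigma_\mu^d$, $\eta=\eta_1+\eta_2$ and $x=\eta_1/\eta$. Cube $a$ occupies $\prod_i[u^a_i,\bar u^a_i]$, and ${\bf u}^a$ is its *corner*. The free energy is $f=-\lim V^{-1}\ln Z$, where $Z$ is the volume of the set of unlabelled configurations in a cubic container of volume $V$ [10]. The limit $V\to\infty$ is always taken first, and terms $o(V)$ are dropped.

Consider first $\eta\to1$ with $1<r\le R$. Positive constants $C,c$ depend only on $d$ and $R$. The aim is to compare $f$ with
$$
f_{\rm sep}=d\sum_\mu\rho_\mu\left[\ln(P\sigma_\mu^{d-1})-1\right],\qquad P=\frac{d\rho}{1-\eta}.\tag{1}
$$

An upper bound on $f$ comes from a slightly sheared pure crystal. In the plane this is the classical Pythagorean tiling with its small squares left empty. I claim no novelty for this one-component estimate, and prove it for completeness.

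For unit cubes and large $P$, put $m=\lfloor P^{1/3}\rfloor$ and $\theta=2m/P$. Let $A$ be the antisymmetric matrix with $A_{ij}=2^j$ for $i<j$, and take the sites
$$
(1+1/P)\,{\bf n}+\theta A{\bf n},\qquad {\bf n}\in\mathbb Z^d.\tag{2}
$$
Cut every lattice line of direction $i$ into runs of $m$ sites. Let the $i$th coordinates of a run move as ordered hard rods in the interval of length $m(1+1/P)$ starting at its first site. Each coordinate then stays within $\theta/2$ of its site. Each run has the Tonks [11] volume $(m/P)^m/m!\ge(e/P)^m/(e\sqrt m)$.

Two cubes whose labels differ by $\boldsymbol\nu$ never overlap. This is clear if $\boldsymbol\nu=\pm{\bf e}_i$, or if some $|\nu_i|\ge2$ (use the largest entry). In the remaining case the integers $\nu_i(A\boldsymbol\nu)_i$ sum to zero, and the one belonging to the first nonzero entry of $\boldsymbol\nu$ does not vanish. So one of them is at least 1, and along that axis the sites are more than $1+\theta$ apart.

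As $A$ is traceless, the volume per site is $1+d/P+O(\theta^2)$. After rescaling, $N$ cubes of side $\sigma$ have
$$
\frac VN=\sigma^d+\frac dP+O(P^{-4/3}),\qquad
\frac{\ln Z}{N}\ge d\ln\frac{e}{P\sigma^{d-1}}-CP^{-1/3}\ln P.\tag{3}
$$
One crystal of each species, built with $P(1+CP^{-1/3})$ in place of $P$, fits in the container. Hence
$$
f\le f_{\rm sep}+CP^{-1/3}\ln P.\tag{4}
$$

The opposite bound must exclude every mixed arrangement. It starts from a fact about tilings: *a compact contractible planar set $\Omega$ has at most one tiling by parallel squares of sides 1 and $\sigma$ if $\sigma$ is irrational.* The proof combines Dehn's additive functions [12] with the tiling groups of Conway and Lagarias [13], in the free-product form used by Kenyon [14].

Choose a $\mathbb Q$-linear map $\alpha:\mathbb R\to\mathbb R$ with $\alpha(1)=1$ and $\alpha(\sigma)=0$, and put $\beta(s)=s-\alpha(s)$. Let $G$ be the free product of two copies $\mathcal X,\mathcal Y$ of $(\mathbb R,+)$, with elements $X(s),Y(s)$. To horizontal and vertical steps of signed length $s$ assign, respectively, the elements
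$$
\big(X(\alpha s),X(\beta s)\big),\qquad\big(Y(\beta s),Y(\alpha s)\big)
$$
of $G\times G$. The product around either kind of square is the identity. Since $\Omega$ is contractible, multiplying along tile edges from a base point on $\partial\Omega$ gives each edge point a well-defined label $(\omega,\omega')$. The boundary $\partial\Omega$ is connected, so its labels do not depend on the tiling.

The coset $\omega\mathcal Y$ is constant on vertical segments. Give an oriented vertical segment the value $[\omega\mathcal Y]\otimes([\omega'_{\rm end}]-[\omega'_{\rm start}])$, where brackets denote formal basis vectors. Give horizontal segments the value zero. The sum around a square of side $\sigma$ vanishes. Around a unit square with corner label $(\omega,\omega')$ it is
$$
\big([\omega X(1)\mathcal Y]-[\omega\mathcal Y]\big)\otimes\big([\omega'Y(1)]-[\omega']\big).\tag{5}
$$
Interior edges cancel, so $\partial\Omega$ determines the sum of (5) over all unit squares.

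The vectors (5) are linearly independent. The second factors are independent because $Y(1)$ has infinite order. The first factors are the edges of a graph on $G/\mathcal Y$, and it suffices that this graph has no cycle. A cycle would give $X(\pm1)Y(s_1)X(\pm1)Y(s_2)\cdots=1$, with $s_j\ne0$ wherever the sign changes, which is impossible in a free product.

Thus $\partial\Omega$ determines the labels of the unit squares. Adding the arguments of the $X$'s, and of the $Y$'s, in a label recovers the position. The other squares follow, since a finite packing of equal cubes is determined by its union: remove the lexicographically first cube and repeat. This proves the statement.

In $d$ dimensions it has the following consequence. *Suppose two finite packings with sides 1 and $\sigma$ cover a box $B$, all their cubes meet $B$, and they share the cubes not contained in $B$. Then they coincide.* Indeed, a generic plane through $B$ parallel to the first two axes cuts them in tilings of the same set. That set is contractible, because moving a point straight to its nearest point of $B$ keeps it in its cube. So each species covers the same region in both packings.

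Next I show that dense configurations inherit this rigidity. Assume that, for coprime integers $k,q$ with $q$ large,
$$
|r-k/q|\le\frac1{2q^2},\qquad 1-\eta\le q^{-3d-2}.\tag{6}
$$
The first condition implies that integers $l_1,l_2$, not both zero and with $|l_1|<q$, satisfy
$$
|l_1+l_2/r|\ge\frac1{2Rq}.\tag{7}
$$

Put $t=q^{-3}$ and $h=q^{-2}$. Divide the container into cubic blocks of side $L=\lfloor cq^{1/d}\rfloor$, with $c$ so small that fewer than $q/5$ cubes can meet a block. Call a block *good* if its empty volume is less than $t^d$, and *bad* otherwise. By (6), the bad blocks have total volume at most $V/q$.

The *record* of a configuration lists the bad blocks. For each cube not contained in a good block, it also lists the species, the blocks met, and the corner rounded down to $t\mathbb Z^d$. Configurations with a face lying in a block boundary form a null set and are ignored. Given the bad blocks, the recorded corners lie in $CV/L$ cells of side $1/(2R)$, each holding at most one. So the number of records is at most
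$$
\exp\left(CVq^{-1/d}\ln q\right).\tag{8}
$$

*Two configurations with the same record can be matched, species by species, so that corresponding coordinates differ by at most $h$.* To see this, fix a good block $B$, an axis, and an irrational $\sigma$ within $t$ of $1/r$. List the coordinates $z_j$ of the faces of $B$ and of all cubes meeting $B$ in either configuration. There are fewer than $q$.

We seek new values $z'_j$ for which the large cubes have length 1, the small ones have length $\sigma$, and $z'_j\ge z'_l$ whenever $z_j\ge z_l-t$. These conditions are inequalities $z'_j-z'_l\ge c_{lj}$ with $c_{lj}\in\{0,\pm1,\pm\sigma\}$. The old values violate each by at most $t$.

Regard each inequality as an arrow $l\to j$ of weight $c_{lj}$. A simple cycle has weight at most $qt=h$. By (7), its weight is either zero or at least $1/(2Rq)-h>h$ in modulus. So no cycle has positive weight. Let $z'_j$ be the maximum, over paths ending at $j$, of the starting value plus the weight, the empty path included. This is a solution, and $z_j\le z'_j\le z_j+h$.

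Do this for every axis. The order of the faces is preserved, so no overlaps arise. The face hyperplanes cut $B$ into cells, and each empty cell has an edge shorter than $t$, which collapses. Hence both new packings cover the new box. Their recorded cubes coincide, so the packings coincide, which proves the matching.

Choose one configuration for each record and call it a *template*. It remains to bound the volume of the configurations within $h$ of a template.

Consider the lower face of cube $a$ normal to axis $i$ in the template. Let $F\subset\mathbb R^{d-1}$ consist of its points whose coordinates differ by more than $2h$ from the corresponding face coordinates of all cubes within distance 3 of $a$, including $a$. Then $|F|\ge\sigma_a^{d-1}(1-Ch)$. For $y\in F$, let $b(y)$ be the first template cube straight below $y$ within distance 1. In the actual configuration put
$$
g(y)=\min\big(h,\;u^a_i-\bar u^{b(y)}_i\big)\ge0,
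$$
with $g(y)=h$ if there is no $b(y)$.

The layer of thickness $g(y)$ under the face is empty. Layers of the same direction are plainly disjoint. So are layers of different directions: a layer normal to $j$ lies within $2h$ of its template face, and those values of the $j$th coordinate were removed from $F$. Therefore $P\sum_{a,i}\int_Fg\le P(1-\eta)V=d\rho V$, that is,
$$
1\le e^{d\rho V}\prod_{a,i}e^{-P\int_Fg}.
$$

Integrate the coordinates of each direction from top to bottom, in the order of the template. Write $M=\max_y\bar u^{b(y)}_i$. Then $u^a_i\ge M$ and $g\ge\min(h,u^a_i-M)$, so
$$
\int du^a_i\,e^{-P\int_Fg}\le\frac1{P|F|}+2he^{-P|F|h}\le\frac{1+Ch}{P\sigma_a^{d-1}}.\tag{9}
$$
The last step uses $h\ge cP^{-1/4}$, which follows from (6).

Multiplying the bounds (9), summing over the templates with (8), and recalling (4), we reach the first result. *Under (6), with $q\ge q_0(d,R)$, and uniformly in the composition,*
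$$
\boxed{\;\left|f-f_{\rm sep}\right|\le Cq^{-1/d}\ln q.\;}\tag{10}
$$
Every irrational number satisfies the first condition of (6) for infinitely many $q$, by Hurwitz's theorem. Hence *$f-f_{\rm sep}\to0$ as $\eta\to1$ for every irrational $r>1$.* Since (6) holds on intervals of $r$, a prescribed accuracy does not require exact irrationality.

The lines of constant $P$ in the $(\rho_1,\rho_2)$ plane are straight, and $f_{\rm sep}$ is linear along them. They are tie lines joining the two pure components. The ideal entropy of mixing is absent, and the Hessian determinant used in Ref. [4] as the test of stability vanishes identically for $f_{\rm sep}$.

The species also separate in space. Let $K$ be the union of the large cubes, and let $D({\bf s})=|K\,\triangle\,(K+{\bf s})|/V$. *Fix an irrational $r$, a vector ${\bf s}$ and $w>0$. For $\eta$ close enough to 1, the probability that $D({\bf s})>w$ is exponentially small in $V$.* In the proof, constants may also depend on $r$ and $w$. As $D$ is even and subadditive, we may take ${\bf s}=\ell{\bf e}_i$ with $0<\ell\le\sigma_2/2$.

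If $D>w$ and $1-\eta<w/4$, a volume at least $wV/4$ of $K-{\bf s}$ lies in small cubes. So the template has at least $cV$ large cubes $a$ for which $b(y)$ is one small cube $b$ on an area at least $c$ of $F$. A small cube cannot cover a large face. Hence, on another area at least $c$, $b(y)$ is a second cube $b'$ or is undefined. Select $cV$ such cubes $a$, more than 6 apart.

For $u^a_i-M\le h/2$ we have $g(y)\ge u^a_i-M+\min(h/2,M-\bar u_i^{b(y)})$. The bound (9) for $a$ thus acquires the factor
$$
\exp\left[-cP\min\big(h/2,|\bar u^b_i-\bar u^{b'}_i|\big)\right]+Ch,
$$
where the minimum is $h/2$ if $b'$ is undefined. Now integrate whichever of $b,b'$ comes next. The factor is at most $1-c$ outside an interval of length $1/(2P)$, and that interval carries at most half of the bound (9). So each selected cube lowers the total by a factor $1-c$. For large $q$ this outweighs the errors in (4), (8) and (9), which proves the claim.

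Some arithmetic condition is necessary: *for integer $r\ge2$ and fixed $0<x<1$, $f-f_{\rm sep}$ stays below a negative constant as $\eta\to1$.* In the crystal (2), give a fraction $\chi$ of the sites to boxes of side $1+1/(2P)$. Divide each box into $r^d$ equal cells, each holding one cube taken from the small crystal, and fix one of these cubes relative to the box. No extra total volume is needed, and the proof of non-overlap is unchanged.

A run containing $j$ boxes loses a factor $(1-j/2m)^m\ge e^{-j}$. Each internal coordinate has range $1/(2rP)$, a constant multiple of its contribution in (3). The cost per site is therefore $O(\chi)$. Choosing the sites gains at least $\chi\ln(1/\chi)$, which wins for small $\chi$.

I now turn to $\epsilon=1/r\to0$. As in Ref. [5], let the small cubes be in equilibrium with a reservoir. From here on $P$ denotes the pressure of that reservoir, and
$$
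\tau=P\epsilon,\qquad\gamma=e^{\tau}/P.\tag{11}
$$
Here $\tau$ is the depletion energy of two faces in contact, and $\gamma$ measures their stickiness. Assume
$$
\gamma\ge\gamma_0>0,\qquad1\le\tau\le(\ln r)^2,\qquad0<\eta_1\le\eta_*<1,\tag{12}
$$
which forces $\tau\to\infty$. Constants now depend on $d,\gamma_0,\eta_*$, and $o(1)$ is uniform under (12).

Fix $N$ large cubes. The corners of the small ones are excluded from the union $K^+$ of the cubes $\prod_i[u^a_i-\epsilon,\bar u^a_i]$. At activity $z$, the tree-graph inequality [15] bounds the absolute integral of the $n$th Mayer term, with one particle fixed, by $z^nn^{n-2}(2\epsilon)^{d(n-1)}/n!$. In particular $z=P(1+o(1))$.

For $n\ge2$ this term differs from its bulk value only within $n\epsilon$ of $K^+$, a region of volume at most $CNn^d\epsilon$. So the logarithm of the grand partition function of the small cubes is $P(V-|K^+|)+O(N\tau^2\epsilon^{d-1})$. The same series gives
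$$
\eta_2=(1-\eta_1)\,\tau\,r^{1-d}\,(1+o(1)).\tag{13}
$$

Let $f_{\rm eff}(\eta_1)$ be the semi-grand free energy per volume, minus the affine term $P\eta_1(1+\epsilon)^d-P$. Up to $o(1)\eta_1$, it is the free energy of large cubes with the weight
$$
W=\exp\left\{P\left[N(1+\epsilon)^d-|K^+|\right]\right\}\ge1.
$$

Let $f_0(\eta_1)$ and $p_0(\mu)$ be the exact free energy and pressure of one-component unit cubes. They are convex and Legendre conjugate [10]. The density $p_0'$ behaves as $e^\mu$ for $\mu\to-\infty$ and tends to 1 for $\mu\to\infty$. Define
$$
f_*(\eta_1)=\sup_\mu\left[\mu\eta_1-\max\{p_0(\mu),\,\mu+d\ln\gamma\}\right],\tag{14}
$$
the convex envelope of $f_0$ and the point $(1,-d\ln\gamma)$.

By (3), the crystal has density $1-o(1)$ and $\ln W\ge N(d\tau-d-o(1))$. Its free energy per cube is thus at most $-d\ln\gamma+o(1)$. Put part of the cubes in this crystal, according to the lever rule, and use $W\ge1$ for the rest. The density of the rest changes by a factor $1+o(1)$, which changes their free energy per cube by $o(1)$. Hence $f_{\rm eff}\le f_*+o(1)\eta_1$.

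For the converse, let $g(y)$ now be the distance from a point $y$ of a face to the large cube straight across, capped at $\epsilon$. The layers under the lower faces lie in $K^+$, and two of them overlap in a volume at most $\epsilon^2$. Therefore
$$
W\le e^{C\tau\epsilon N}\,\gamma^{dN}\prod_{\text{lower faces}}Pe^{-P\int g}.\tag{15}
$$
The first factor costs $o(1)$ per cube and will be dropped.

Call $y$ *covered* if $g(y)<\epsilon$. A face is *bare* if its covered area is zero. Two cubes are *bonded* if one covers a positive area of the other. The product in (15) factorizes over bonded clusters. A bare lower face contributes $1/\gamma$, so single cubes have weight 1.

Let $Q_n$ be $\gamma^d$ times the integral of the product over clusters of $n\ge2$ cubes having a corner in a given unit cell. Every cluster has at least $d$ bare lower faces, which absorb this $\gamma^d$.

To bound $Q_n$ crudely, specify the cells of side $1/4$ containing the corners, and the nearest cube across each non-bare lower face. There are at most $C^n$ choices. A face whose nearest gap is $g_0$ contributes at most $Pe^{-Pg_0}$, which integrates to at most 1. A bare face contributes at most $C$. Integrating in order of decreasing cell index gives $Q_n\le C^n$.

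This bound improves for clusters with much exposed surface. Fix small numbers $s\le\delta$. Call a face *partial* if it is not bare but has uncovered area more than $s$. A partial lower face integrates to at most $\tau e^{-s\tau}$. So the clusters with more than $\delta n$ of them contribute at most $C^n(\tau e^{-s\tau})^{\delta n}$. The same holds for upper faces, because the product is invariant under inversion.

Now let $a$ have a bare lower face, and suppose that neither $a$ nor any cube bonded to it has a partial face. Since $n\ge2$ and $d\ge2$, there are axes $i\ne j$ such that the lower $i$-face of $a$ is bare and one of its $j$-faces is not. I claim that *another cube of the cluster, within distance 2 of $a$, has an $i$-face within $s'=2^ds$ of the hyperplane of that bare face.*

Suppose not. On the non-bare $j$-face, take the strip of width $s'$ adjoining the hyperplane. At most $2^{d-1}$ cubes cover a face, so one cube $b$ covers a patch of the strip of area at least $(s'-s)/2^{d-1}>s$. By assumption $b$ extends a distance $s'$ on both sides of the hyperplane. The mirror image of the patch therefore also lies on the face of $b$, and some cube $a'\neq a$ covers part of it. But $a'$ crosses the hyperplane too, so it overlaps $a$. This proves the claim.

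If more than $\delta n$ cubes are like $a$, select at least $c\delta n$ of them, more than 6 apart, and specify the aligned partner of each. This adds at most $C^n$ choices. When ordering the integrations, raise the cell index of each selected cube by 2. It then comes before its partner. Every cube still comes before those covering its lower face, whose original indices are smaller by at least 4. Each selected coordinate is confined to a length $2s'$, so these clusters contribute at most $C^n(Cs)^{c\delta n}$.

Given $\delta$, take $s$ small and then $r$ large. The clusters treated so far contribute at most $\delta^n$ to $Q_n$. Call the others *compact*. A compact cluster has at most $C\delta n$ bare or partial lower faces. Its uncovered area is at most $C\delta n$, since upper and lower faces have equal covered areas. In particular $n\ge c/\delta$.

Compact clusters can be counted with templates. For a single size any large $q$ will do, because the cycle weights are integers. The surface of $K^+$ for such a cluster is at most $C\delta n$.

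Take a bad block met by the cluster and enlarge it by 1 on each side. For large $r$, it contains a volume at least 1 of $K^+$ and at least $t^d/2$ of the complement. The relative isoperimetric inequality in a cube bounds the dividing surface below by $c$ times the smaller volume to the power $(d-1)/d$. So there are at most $C(q)\delta n$ such blocks. For $\delta$ small, depending on $q$, their volume is at most $n/q$.

The good blocks then have total volume between $n(1-1/q)$ and $2n$. The blocks met by the cluster form a connected set, corner contacts included, which can be chosen in $\exp(Cn/L^d)$ ways. Hence (8) holds with $n$ in place of $V$.

Within a template, consider a lower face that is neither bare nor partial. Its set $F$ contains a covered point, so $u_i^a-M<\epsilon$. As in (9), it integrates to at most $1/|F|\le1+Ch$. The other lower faces integrate to at most $C$ each, and can be chosen in $\exp[Cn\delta\ln(1/\delta)]$ ways. So for any $\kappa>0$, taking $q$ large and then $\delta$ small,
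$$
Q_n^{\rm noncompact}\le\delta^n,\qquad Q_n^{\rm compact}\le e^{\kappa n/2}\,{\bf 1}_{n\ge c/\delta}.\tag{16}
$$

Compact clusters also take room from the single cubes. No single cube can meet the central box of side $L-2$ of a good block. The one-component grand partition function of that box is at least $\exp[p_0(L-3)^d]$, by submultiplicativity in the region allowed to the corners. Filling these boxes independently gives valid one-component configurations. So the partition function of the single cubes is at most $e^{p_0V}$, times $e^{-p_0n(1-C/L)}$ for each compact cluster.

Let $\mu\le C$ satisfy $\lambda\equiv e^\mu\gamma^d\le e^{p_0(\mu)-\kappa}$, and take $q$ so large that $Cp_0/L\le\kappa/4$. Drop the exclusion between clusters. By (16), the pressure at chemical potential $\mu$ exceeds $p_0(\mu)$ by at most
$$
e^\mu\Big[\sum_{n\ge2}\lambda^{n-1}\delta^n+e^{\kappa}\sum_{n\ge c/\delta}e^{-\kappa n/4}\Big].\tag{17}
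$$
The bracket can be made arbitrarily small. Thus $f_{\rm eff}\ge\mu\eta_1-p_0(\mu)-o(1)(e^\mu+\eta_1)$.

The supremum in (14) is attained at some $\mu_*$ with $p_0(\mu_*)\ge\mu_*+d\ln\gamma$, and $p_0'\le\eta_1$ below $\mu_*$. The latter gives $e^{\mu_*}\le C\eta_1$, and shows that $\mu=\mu_*-\kappa/(1-\eta_*)$ is admissible. Letting $\kappa\to0$, we reach the second result. *As $r\to\infty$, uniformly under (12),*
$$
\boxed{\;f_{\rm eff}(\eta_1)=f_*(\eta_1)+o(1)\,\eta_1.\;}\tag{18}
$$

So depletion leaves the free energy of the large cubes unchanged, in this limit, until a close-packed crystal appears. This is the collapse scenario argued heuristically for adhesive spheres [16] and found in FMT for cubes [5]. Coexistence occurs at $p_0(\mu)=\mu+d\ln\gamma$. By (11), the binodal is therefore
$$
\tau-\ln\tau=\ln r-\frac{\mu_0(\eta_1)-p_0(\mu_0(\eta_1))}{d},\tag{19}
$$
where $\mu_0=f_0'$, with one-sided derivatives at any kink. At fixed $\eta_1$, Eq. (13) turns this into $\eta_2\simeq(1-\eta_1)\,r^{1-d}\ln r$.

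The error in (18) is small per large cube, so we may instead fix $0<x<1$. Then $\eta_1$ is of order $\tau r^{1-d}$ and $\mu_0=\ln\eta_1+o(1)$. Equations (13) and (19) give
$$
\eta=\frac{(2-1/d)\ln r}{(1-x)\,r^{d-1}}\,(1+o(1)).\tag{20}
$$

For $d=3$ this lies far below the FMT spinodal, $\eta\simeq[3rx(1-x)]^{-1/2}$ [4]. Buhot's estimate [9] has the same form as (20), with coefficient $d$ instead of $2-1/d$: for cubes, 3 instead of $5/3$. His criterion asks for a number of bonds per cube of order one in the fluid, and the crystal becomes stable before that.

The two-dimensional case needs no separate treatment. Both (10) and (18) hold for squares, and the coefficient in (20) is $3/2$. This agrees qualitatively with the simulations of Ref. [8]. The stability found in Ref. [4] concerns the uniform fluid within FMT, and does not extend to the equilibrium system.

In summary, two sizes of parallel hard cubes or squares become completely immiscible at close packing whenever their ratio is irrational, and at large ratio their binodal is given by (19). Both results are asymptotic. They do not prove that the free energy has an exactly flat piece at finite $r$ and $\eta<1$. The close-packing limit at non-integer rational ratios is also left open: Eq. (10) bounds the free energy of mixing when the denominator is large, but says nothing about a ratio such as $3/2$.

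---

[1] M. Dijkstra, D. Frenkel, and J.-P. Hansen, J. Chem. Phys. **101**, 3179 (1994).

[2] D. Frenkel and A. A. Louis, Phys. Rev. Lett. **68**, 3363 (1992).

[3] S. Jansen, *Thermodynamics of a hierarchical mixture of cubes*, arXiv:1909.09546.

[4] J. A. Cuesta, Phys. Rev. Lett. **76**, 3742 (1996).

[5] Y. Martínez-Ratón and J. A. Cuesta, arXiv:cond-mat/9804225 and arXiv:cond-mat/9809376.

[6] L. Lafuente and Y. Martínez-Ratón, arXiv:1007.4930.

[7] Y. Martínez-Ratón and E. Velasco, *Highly confined mixtures of parallel hard squares*, arXiv:1910.09506.

[8] A. Buhot and W. Krauth, Phys. Rev. Lett. **80**, 3787 (1998); arXiv:cond-mat/9807014.

[9] A. Buhot, Phys. Rev. Lett. **82**, 960 (1999); arXiv:cond-mat/9810055, Eqs. (6) and (7).

[10] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chaps. 3 and 4.

[11] L. Tonks, Phys. Rev. **50**, 955 (1936).

[12] M. Dehn, Math. Ann. **57**, 314 (1903).

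[13] J. H. Conway and J. C. Lagarias, J. Combin. Theory A **53**, 183 (1990).

[14] R. Kenyon, *A note on tiling with integer-sided rectangles*, arXiv:math/9411216.

[15] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967).

[16] R. P. Sear, arXiv:cond-mat/9805201; P. Charbonneau and D. Frenkel, arXiv:cond-mat/0703378; see also G. Stell, J. Stat. Phys. **63**, 1203 (1991).
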